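# Sharp stability of the Dirichlet heat trace bound, uniformly in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the Dirichlet heat trace of an arbitrary open set of finite volume by that of the ball times $\exp(-c\mathcal A^2(\sqrt t+t))$, where $\mathcal A$ is the Fraenkel asymmetry. The power of $\mathcal A$ and the dependence on $t$ are optimal. We deduce a universal bound with sharp first and second terms and exponential decay, and prove the Harrell–Hermi conjecture in every dimension.

## 1. Known and new results

Let $d\ge2$ and let $\Omega\subset\mathbb R^d$ be open with $0<|\Omega|<\infty$. Put $Z_\Omega(t)=\sum_k e^{-t\lambda_k(\Omega)}$, where $\lambda_k(\Omega)$ are the Dirichlet eigenvalues. Let $\Omega^*$ be a ball of the same volume, let $R$ be its radius, and set
$$\mathcal A(\Omega)=\min_x|\Omega\triangle(x+\Omega^*)|/|\Omega| .$$

**Known results.** Kac proved $Z_\Omega(t)\le|\Omega|(4\pi t)^{-d/2}$. The best possible bound in terms of the volume is Luttinger's inequality [L]:
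$$Z_\Omega(t)\le Z_{\Omega^*}(t).\tag{1}$$
Geisinger and Weidl [GW, Theorem 1] used (1) to obtain an explicit bound with exponential decay. Its second term has the correct order as $t\to0$, but not the sharp coefficient. Van den Berg's bound [vdB], applied to the ball, has the sharp coefficient but no exponential decay. A numerical comparison in [GW] confirms, for $d\le633$, the conjecture of Harrell and Hermi [HH] that
$$Z_\Omega(t)\le|\Omega|(4\pi t)^{-d/2}\exp(-t|\Omega|^{-2/d}).\tag{2}$$

As $t\to0$ and $t\to\infty$, inequality (1) becomes the isoperimetric and the Faber–Krahn inequality. Remainders of the sharp order $\mathcal A^2$ in these two limits are due to Fusco, Maggi and Pratelli [FMP] and to Brasco, De Philippis and Velichkov [BDV].

Recently Kalaj [K, §2.2], using [BLNP], bounded $Z_{\Omega^*}(t)-Z_\Omega(t)$ from below in terms of $\lambda_1(\Omega)-\lambda_1(\Omega^*)$ for *sufficiently large* $t/R^2$. With [BDV], this gives a remainder of order $\mathcal A^2$ for such times. I know of no such result for the remaining times.

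**New results.**

**Theorem 1.** *There is $c_d>0$ such that for every open $\Omega\subset\mathbb R^d$ of finite positive volume and every $t>0$,*
$$Z_\Omega(t)\le Z_{\Omega^*}(t)\exp\big(-c_d\,\mathcal A(\Omega)^2(\sqrt s+s)\big),\qquad s=t/R^2 .\tag{3}$$
*If such an inequality holds with exponent $-\mathcal A(\Omega)^pf(s)$, where $f>0$, then $p\ge2$ and $f(s)\le C(\sqrt s+s)$.*

**Theorem 2.** *In the same setting,*
$$Z_\Omega(t)\le\frac{|\Omega|}{(4\pi t)^{d/2}}\exp\Big(-\max\Big\{\frac d2\sqrt{\pi s}-\frac{ds}4,\ \frac{ds}4,\ \frac{d^2s}{13}\Big\}-c_d\,\mathcal A(\Omega)^2(\sqrt s+s)\Big).$$
*In particular, (2) holds for all $d\ge2$.*

Whenever $\mathcal A(\Omega)>0$, Theorem 1 is strictly stronger, at every time, than every bound depending only on the volume, including that of [GW]. Its two limits give the theorem of [BDV] and, for smooth sets, that of [FMP]. Neither is used in the proof. The constant $c_d$ is not explicit.

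In Theorem 2, the ball shows that the coefficient $\frac d2\sqrt\pi$ is sharp. The order $d^2$ is also sharp, since $R^2\lambda_1(\Omega^*)\sim d^2/4$ as $d\to\infty$.

The theorem of [GW] is stated with a parameter $\lambda\in[\lambda_1(\Omega^*),\lambda_1(\Omega)]$. We compare with $\lambda=\lambda_1(\Omega^*)$, the case covered by their reduction to the ball. For any $\lambda\le\lambda_1(\Omega)$, our bounds yield decay $e^{-\lambda t}$ through $Z_\Omega(t)\le e^{-\lambda(t-t')}Z_\Omega(t')$ for $t'\le t$.

**Method and credit.** A Brownian path contained in $\Omega$ has its farthest point from the origin in $\Omega$. For centred balls the converse holds, and we estimate how often it fails for other sets. For $t$ bounded below, this shows that a single polarization gains $c\mathcal A^2$. For small $t$, it leads to a spectral gap inequality on the sphere.

Several ingredients are borrowed. Polarization of path integrals appears in [BS]. The reduction to small asymmetry follows an idea of Christ [C]. Section 4 uses an excess functional like that of [BDV], a truncation in the spirit of [FMP], and spherical harmonics as in Fuglede's work [F].

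## 2. Preliminaries

By scaling, assume $R=1$. Write $B_\rho$ for the open centred ball of radius $\rho$, $B=B_1$, $S=\partial B$ and $\hat x=x/|x|$.

Let $W^\tau_{x,y}$ be the Brownian bridge measure on paths $\omega$ from $x$ to $y$ in time $\tau$, with total mass $(4\pi\tau)^{-d/2}e^{-|x-y|^2/4\tau}$. For an event $\mathcal E$, let $[\mathcal E]_\tau$ denote the kernel $W^\tau_{x,y}(\mathcal E)$. The Dirichlet heat kernel of an open set $U$ is then $P_U^\tau=[\omega\subset U]_\tau$.

We identify kernels with operators. The symbols $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$, applied to kernels, refer to $\mathbb R^d\times\mathbb R^d$. For $n\ge2$, $\operatorname{Tr}M^n$ is a cyclic integral, so it is monotone on pointwise nonnegative kernels.

Let $X=X(\omega)$ be the point of $\omega$ farthest from the origin. It is almost surely unique.

Let $H$ be an open half-space and $\sigma$ the reflection in $\partial H$. Put
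$$\Omega^H=(\Omega\cap\sigma\Omega)\cup\big((\Omega\cup\sigma\Omega)\cap H\big),\qquad A_+=H\cap(\Omega\setminus\sigma\Omega),\qquad A_-=H\cap(\sigma\Omega\setminus\Omega).$$
The polarization $\Omega^H$ is open and has the same volume as $\Omega$.

**Lemma 3.** *Let $t=n\tau$ with $n\ge2$, and let*
$$0\le N\le[\omega\subset\Omega^H\cap H,\ \omega\text{ meets both }A_+\text{ and }A_-]_\tau .$$
*Then $Z_\Omega(t)\le\operatorname{Tr}(P^\tau_{\Omega^H}-N)^n$. In particular, $Z_\Omega\le Z_{\Omega^H}$.*

*Proof.* Under the loop measure $\int W^t_{x,x}\,dx$, condition on the loop folded into $\overline H$. By the reflection principle, its excursions from $\partial H$ are placed on the two sides independently, with probability $1/2$ each. A loop missing $\partial H$ counts as one excursion.

The sets $\Omega$ and $\Omega^H$ agree on $\partial H$. A folded excursion $\zeta$ contributes the factors
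$$\tfrac12(1_{\zeta\subset\Omega}+1_{\zeta\subset\sigma\Omega})\qquad\text{and}\qquad\tfrac12(1_{\zeta\subset\Omega\cup\sigma\Omega}+1_{\zeta\subset\Omega\cap\sigma\Omega})$$
to the conditional probabilities of $\omega\subset\Omega$ and $\omega\subset\Omega^H$, respectively. These factors agree unless $\zeta$ meets both $A_\pm$, in which case the first vanishes.

Hence $Z_\Omega(t)$ is the measure of the loops in $\Omega^H$ having no excursion that meets both $A_\pm$. Cut these loops into $n$ pieces and use the Markov property. ∎

**Reduction to sets near the ball.** Suppose that (3) fails for every constant. Then there are $\Omega_j$, $t_j$ and $\epsilon_j\to0$ with
$$0\le\log\frac{Z_B(t_j)}{Z_{\Omega_j}(t_j)}<\epsilon_j\mathcal A(\Omega_j)^2(\sqrt{t_j}+t_j).$$

Suitable iterated polarizations of a set of finite measure converge in $L^1$ to a ball [VS]. As $\partial H$ slides in from infinity, $\Omega^H$ moves continuously in $L^1$, starting from $\Omega$. So if $\mathcal A(\Omega_j)>\epsilon_j^{1/4}$, some iterated polarization of $\Omega_j$ has asymmetry exactly $\epsilon_j^{1/4}$. By Lemma 3 and $\mathcal A\le 2$, it satisfies the same inequality with $4\epsilon_j^{1/2}$ in place of $\epsilon_j$. After translating, we may therefore assume $|\Omega_j\triangle B|\to0$.

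The continuous fields $y\mapsto\int_{\Omega_j}\frac{y-x}{|y-x|}dx$ converge uniformly to the corresponding field of $B$, which points strictly outward for $y\ne0$. By Brouwer's theorem they have zeros $y_j\to0$. Translating again and dropping the index, we obtain a sequence with
$$|\Omega|=|B|,\quad\int_\Omega\hat x\,dx=0,\quad0<a:=|\Omega\triangle B|\to0,\quad\log\frac{Z_B(t)}{Z_\Omega(t)}=o\big(a^2(\sqrt t+t)\big).\tag{4}$$
Along a subsequence, either $t\ge t_0>0$ or $t\to0$. We rule out both cases. All $o(\cdot)$ terms refer to this sequence.

## 3. The case $t\ge t_0$

In this section constants may depend on $d$ and $t_0$. Put $n=\lceil2t/t_0\rceil\ge2$ and $\tau=t/n\in[t_0/3,t_0/2]$. We omit the index $\tau$ from kernels. Set
$$P=P_B,\qquad G=B_{1/2},\qquad\Sigma=\{3/4<|x|<5/4\}.$$

### 3.1. Facts about the ball

Let $\Phi(M)=\frac1n\log\operatorname{Tr}M^n$ and $\Gamma=P^{n-1}/\operatorname{Tr}P^n$. The kernel $\Gamma$ is rotation invariant. By positivity of the heat kernel and its eigenfunction expansion, $0\le\Gamma\le C$, and $\Gamma$ has a positive lower bound on each compact subset of $B\times B$. These bounds are uniform in $t\ge t_0$.

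For real symmetric kernels $M,M'$ within a small fixed $L^2$ distance of $P$,
$$|\Phi(M')-\Phi(M)-\langle\Gamma,M'-M\rangle|\le C(\|M-P\|_2+\|M'-P\|_2)\|M'-M\|_2 .\tag{5}$$
Indeed, the top eigenvalue of $P$ is simple and isolated. For complex $M$ near $P$, we thus have $\operatorname{Tr}M^n=\mu(M)^n(1+O(e^{-cn}))$, where $\mu(M)$ is the perturbed eigenvalue. So $\Phi$ is holomorphic and bounded on a fixed ball about $P$, uniformly for large $n$. The remaining finitely many $n$ are covered by shrinking the ball. Cauchy's estimates give (5).

Next, $[X\in B_\rho]=P_{B_\rho}$. By scaling and boundary regularity, this kernel is Lipschitz in $\rho\in[3/4,5/4]$, uniformly in $x,y$. Its $\rho$-derivative is continuous in $(\rho,\tau)$ with values in $L^1$. Rotation invariance then gives, for Borel $F\subset\Sigma$,
$$\|[X\in F]\|_1\le C|F|,\qquad\langle\Gamma,[X\in F]\rangle=\int_F\gamma(|z|)\,dz,\tag{6}$$
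where the functions $\gamma$ are uniformly bounded and equicontinuous along the sequence.

Finally, fix $c_0\in(0,1)$. For $e\in S$, let $H=\{x\cdot e>0\}$ and $G_e=e/4+B_{1/8}$. For $\tau'\in\{\tau/2,\tau\}$ and Borel $F\subset\Sigma\cap\{\hat x\cdot e>c_0\}$, we claim that
$$[\omega\subset H,\ X\in F]_{\tau'}\ge c|F|\quad\text{on }G_e\times G_e,\tag{7}$$
with $c>0$ depending also on $c_0$.

To see this, let $X_\delta$ be the first point of $\omega$ on $\partial B_\rho$, where $\rho=\delta\lfloor|X|/\delta\rfloor$. On $\{X\in\Sigma\}$, we have $X_\delta\to X$ almost surely as $\delta\to0$. Let $x,y\in G_e$, $s\in[\tau'/3,2\tau'/3]$, and $z\in\partial B_\rho$ with $\hat z\cdot e>c_0$. By Hopf's lemma, Brownian motion from $x$ exits $B_\rho\cap H$ at $(s,z)$ with density at least $c$, and $P^{\tau'-s}_{B_{\rho+\delta}\cap H}(z,y)\ge c\delta$. By the strong Markov property, on $\{\omega\subset H\}$ the point $X_\delta$ has surface density at least $c\delta$ on each of these spherical caps. Letting $\delta\to0$ proves (7).

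By rotation invariance, (7) also gives
$$\iint_{G\times G}[X\in F]\ge c|F|\quad(F\subset\Sigma),\qquad\text{and hence}\qquad\gamma\ge c.\tag{8}$$

### 3.2. Near-maximizers lose few paths

**Lemma 4.** *Let $U$ run through a sequence of open sets with $|U|=|B|$, $|U\triangle B|\le a$ and $Z_U(t)\ge Z_\Omega(t)$. Then:*

1. $\|P_U-P\|_2\to0$;
2. $|(U\triangle B)\setminus\Sigma|=o(a)$;
3. $\iint_{G\times G}[X\in U\cap\Sigma,\ \omega\not\subset U]_{\tau'}=o(a)$ *for* $\tau'\in\{\tau/2,\tau\}$.

*Proof.* Fix $\eta\in(0,1/4)$. Put $F_-=B_{1-\eta}\setminus U$, $F_+=U\setminus B_{1+\eta}$ and $U'=(U\cup F_-)\setminus F_+$. Then $P_U=P+L+T-Q$, where
$$L=[X\in U']-[X\in B],\qquad T=[\omega\subset U,\ \omega\not\subset B_{1+\eta}],\qquad Q=[X\in U',\ \omega\not\subset U].$$
Below, $\epsilon(\eta)$ denotes quantities that tend to zero with $\eta$, uniformly along the sequence.

*The term $L$.* By §3.1, $\|L\|_1\le Ca$ and $\|L\|_\infty\le C\eta$. Together with (6), this gives
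$$\|L\|_2^2\le C\eta a,\qquad\langle\Gamma,L\rangle\le\gamma(1)(|F_-|-|F_+|)+\epsilon(\eta)a .$$

*The term $T$.* Split $[0,\tau]$ into $m=\lceil a^{-1/d}\rceil$ equal intervals. During one of them, a path counted by $T$ either stays in $U\setminus\overline B$ or oscillates by at least $\eta$. The kernels of these two events have operator norm at most $Ce^{-c_\eta m}$. For the first, use the Faber–Krahn bound $\lambda_1(U\setminus\overline B)\ge ca^{-2/d}$. For the second, use Gaussian tails and Schur's test.

The part of the path before or after that interval has duration at least $\tau/3$. The corresponding heat kernel of $U$ is bounded in $L^2$ by Kac's inequality. Hence $\|T\|_2\le Cme^{-c_\eta m}=o(a)$.

*The term $Q$.* Let $0\le Q'\le Q$ be symmetric with small $L^2$ norm. By (4) and monotonicity,
$$\Phi(P)-o(a^2)\le\Phi(P_U)\le\Phi(P+L+T-Q').$$
Thus (5) yields
$$\langle\Gamma,Q'\rangle+\gamma(1)|F_+|\le\gamma(1)|F_-|+C\|Q'\|_2^2+\epsilon(\eta)a+o(a).\tag{9}$$
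The kernel $Q$ is uniformly bounded and supported in $B_2\times B_2$. Taking $Q'=\vartheta Q$ with arbitrarily small $\vartheta>0$ shows that $\langle\Gamma,Q\rangle\to0$. So $Q\to0$ in measure on $B\times B$. Off $B\times B$ we have $Q\le L$. This proves statement 1.

Now take $Q'=\vartheta Q1_{G\times G}$ with $\vartheta$ small and fixed, and put $q=\iint_{G\times G}Q$. Since $\langle\Gamma,Q'\rangle\ge c\vartheta q$ and $\|Q'\|_2^2\le C\vartheta^2q$, (9) gives
$$q+|F_+|\le C|F_-|+\epsilon(\eta)a+o(a).\tag{10}$$
In particular $q\le Ca$.

Let $\mathsf m$ be the measure $\iint_{G\times G}W^\tau_{x,y}\,dx\,dy$ restricted to $\{\omega\subset B\}$. Then
$$\mathsf m(\omega\text{ meets }F_-)\le q+\mathsf m(X\in B\setminus U')\le Ca .$$
Choose $K$ equally spaced times $s_i\in[\tau/3,2\tau/3]$. We have $\mathsf m(\omega_{s_i}\in F_-)\ge c_\eta|F_-|$, and $\mathsf m(\omega_{s_i},\omega_{s_j}\in F_-)\le C_Ka^2$ for $i\ne j$. Bonferroni's inequality gives
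$$c_\eta K|F_-|\le Ca+C_Ka^2 .$$
As $K$ is arbitrary, $|F_-|=o(a)$.

By (6) and (10), the quantities in statement 2 and in statement 3 with $\tau'=\tau$ are at most $\epsilon(\eta)a+o(a)$. They do not depend on $\eta$, so they are $o(a)$.

For $\tau'=\tau/2$, append a path of duration $\tau/2$ that stays in $B_{3/4}$ and ends in $G$. Such continuations have mass at least $c$ and do not change $X$. ∎

### 3.3. A good hyperplane

Let $\alpha(\rho)$ be the fraction of $\partial B_\rho$ that lies in $\Omega$. We claim that
$$\int_{3/4}^{5/4}\alpha(1-\alpha)\,d\rho\ge ca.\tag{11}$$
By Lemma 4, both $\Sigma\cap(B\setminus\Omega)$ and $\Sigma\cap(\Omega\setminus B)$ have measure $a/2-o(a)$. This proves (11) if $\alpha\ge1/4$ throughout $(3/4,1)$.

Otherwise, pick $\rho_0\in(3/4,1)$ with $\alpha(\rho_0)<1/4$. Under $\iint_{G\times G}W^\tau_{x,y}\,dx\,dy$, condition on $|X|=\rho>1$. Then $X$ and the first point of $\omega$ on $\partial B_{\rho_0}$ are each uniformly distributed on their spheres. So the event $\{X\in\Omega,\ \omega\not\subset\Omega\}$ has conditional probability at least $\alpha(\rho)-1/4$. By (8) and Lemma 4,
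$$\int_1^{5/4}(\alpha-1/4)_+\,d\rho=o(a).$$
Since $\alpha\le2\alpha(1-\alpha)+4(\alpha-1/4)_+$, (11) follows.

Let $\sigma_e$ be the reflection in $e^\perp$. For a bounded function $f$ on $S$, the substitution $\theta'=\sigma_e\theta$ gives
$$\iint|f(\theta)-f(\sigma_e\theta)|\,|\theta\cdot e|\,de\,d\theta=c\iint\frac{|f(\theta)-f(\theta')|}{|\theta-\theta'|^{d-3}}\,d\theta\,d\theta'\ge c'\iint|f(\theta)-f(\theta')|\,d\theta\,d\theta' .$$
For $d=2$, the last step uses the triangle inequality through a third point far from both $\theta$ and $\theta'$. Apply this to $f=1_\Omega(\rho\,\cdot)$ and integrate in $\rho$. By (11), there is $e\in S$ such that, for $H=\{x\cdot e>0\}$,
$$\int_{A_+}\hat x\cdot e\,dx+\int_{A_-}\hat x\cdot e\,dx\ge ca .$$
The two integrals are equal, because their difference is $\int_\Omega\hat x\cdot e\,dx=0$.

Moreover, $A_\pm\subset(\Omega\triangle B)\cup\sigma_e(\Omega\triangle B)$. So $|A_\pm|\le2a$ and $|A_\pm\setminus\Sigma|=o(a)$. Hence, for a small fixed $c_0>0$, both sets
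$$A'_\pm=A_\pm\cap\Sigma\cap\{\hat x\cdot e>c_0\}$$
have measure at least $ca$.

### 3.4. The gain from one polarization

Let $U=\Omega^H$. Since $B$ is symmetric about $\partial H$, we have $|U\triangle B|=a$. By Lemma 3, $U$ satisfies the hypotheses of Lemma 4. Put
$$N_\pm=[\omega\subset U\cap H,\ X\in A_\pm']_{\tau/2}.$$
Since $A'_\pm\subset U\cap\Sigma$, (7) and statement 3 of Lemma 4 show that $N_\pm\ge ca$ on $G_e\times G_e$, outside a set of measure $o(1)$.

By Chebyshev's inequality, there is $G'\subset G_e$ with $|G'|\ge|G_e|/2$ such that the composed kernel satisfies
$$N_+N_-\ge N:=ca^21_{G'\times G'} .$$
By the Markov property, $N$ is admissible in Lemma 3. Using (5), statement 1 of Lemma 4, and (1), we get
$$\frac1n\log Z_\Omega(t)\le\Phi(P_U-N)\le\Phi(P_U)-\langle\Gamma,N\rangle+o(a^2)\le\frac1n\log Z_B(t)-ca^2 .$$
Since $\sqrt t+t\le Cn$, this contradicts (4).

## 4. The case $t\to0$

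Put $r=\sqrt{2t}$ and $\kappa=\sqrt{\pi/8}$. Let $\nu$ be the distribution of the loop $\omega_s=x+r\beta_s$, $s\in\mathbb R/\mathbb Z$. Here $x$ is distributed by Lebesgue measure and $\beta$ is a standard Brownian bridge in $\mathbb R^d$. The measure $\nu$ is invariant under time shifts, and
$$V(U):=\nu(\omega\subset U)=(4\pi t)^{d/2}Z_U(t).$$

The function $V(B)$ has a complete asymptotic expansion in powers of $r$, beginning with $|B|-\kappa r|S|$ [G]. Its derivatives grow at most polynomially as $r\to0$, so by interpolation the expansion may be differentiated termwise.

We have $\nu(X\in B_\rho)=V(B_\rho)$. By rotation invariance and scaling, $X$ therefore has a density $h(|x|)$ satisfying, for $1/2\le\rho\le2$,
$$h(\rho)=\frac{dV(B_\rho)}{d|B_\rho|}=1+O(r),\qquad h'(\rho)=\kappa(d-1)r\rho^{-2}+O(r^2).\tag{12}$$
Define
$$E=\int_{\Omega\triangle B}\min\{1,\big||x|-1\big|\}\,dx,\qquad D=V(B)-V(\Omega).$$
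Then $ca^2\le E\le a$, and (4) gives $D=o(rE)$.

### 4.1. Truncation to a thin shell

By Riesz's rearrangement inequality, every Borel set $F$ with $|F|\le a$ satisfies
$$\nu(\omega_0\in F,\ \omega_{1/2}\notin F)\ge Kr|F|,\qquad K:=c\min\{r^{-1},a^{-1/d}\}\to\infty.\tag{13}$$
Fix $\eta\in(0,1/8)$. The part of $\Omega\triangle B$ at distance at least $\eta$ from $S$ has measure at most $E/\eta$. Let $\Lambda$ be the $1/3$-Hölder seminorm of $\omega$ on $\mathbb R/\mathbb Z$. It is invariant under time shifts and independent of $\omega_0$, and its $p$-th moment is $O(r^p)$.

*Outside.* Let $\rho\in(1+2\eta,1+3\eta)$ and $F=\Omega\setminus\overline{B_\rho}$. By (1), (12) and (13),
$$V(\Omega\cap B_\rho)\le V(B)-(1-Cr)|F|,\qquad V(F)\le(1-Kr)|F|.$$
Hence
$$(K-C)r|F|\le D+\nu(\omega\subset\Omega,\ \omega\text{ meets }\partial B_\rho).$$
A given loop meets $\partial B_\rho$ for a set of $\rho$ of length at most $\Lambda$. If it meets one of these spheres, it spends time at least $\min\{1,(\eta/\Lambda)^3\}$ outside $B_{1+\eta}$. By shift invariance, the integral of the last term over $\rho$ is therefore at most
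$$\int\Lambda\big(1+(\Lambda/\eta)^3\big)1_{\Omega\setminus B_{1+\eta}}(\omega_0)\,d\nu\le C_\eta rE .$$
Thus $|\Omega\setminus B_{1+3\eta}|=o(E)$.

*Inside.* Let $\rho\in(1-2\eta,1-\eta)$ and $F=B_\rho\setminus\Omega$. Count the loops in $B_\rho$ with $\omega_0\in F$ or $\omega_{1/2}\in F$. By (1), (12) and (13),
$$D+(1+Cr)|F|\ge V(\Omega\cup B_\rho)-V(\Omega)\ge(1+Kr)|F|-2\nu(\omega_0\in F,\ \omega\not\subset B_\rho).$$
The integral of the last measure over $\rho$ is at most $Cr|B_{1-\eta}\setminus\Omega|\le C_\eta rE$. Thus $|B_{1-2\eta}\setminus\Omega|=o(E)$.

We may now let $\eta\to0$ along the sequence so slowly that
$$U=(\Omega\cup B_{1-\eta})\cap B_{1+\eta}\qquad\text{satisfies}\qquad|U\triangle\Omega|=o(E).$$
By its definition, $V(U_1\cup U_2)+V(U_1\cap U_2)\ge V(U_1)+V(U_2)$. With $\Omega_1=\Omega\cup B_{1-\eta}$, this inequality, (1) and (12) give
$$V(\Omega_1)-V(\Omega)\ge V(B_{1-\eta})-V(\Omega\cap B_{1-\eta})\ge(1-Cr)|\Omega_1\setminus\Omega|,$$
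$$V(\Omega_1)-V(U)\le V(\Omega_1\cup B_{1+\eta})-V(B_{1+\eta})\le(1+Cr)|\Omega_1\setminus U|.$$
So $V(U)\ge V(B)+h(1)(|U|-|B|)-o(rE)$. Define
$$\mathcal R:=\nu(X\in U,\ \omega\not\subset U)=\int_Uh(|x|)\,dx-V(U).$$
By (12),
$$\mathcal R\le\int(1_U-1_B)\big(h(|x|)-h(1)\big)\,dx+o(rE)=\big(\kappa(d-1)+o(1)\big)rE.\tag{14}$$
We shall show that $\mathcal R$ must be larger than this.

### 4.2. A two-point lower bound

For $\theta,\theta'\in S$ and $b>0$, put
$$U_\theta=(-\infty,0]\cup\{\rho>0:\rho\theta\in U\},\qquad J(\theta,\theta',b)=|\{\rho\in U_\theta:\rho-b\notin U_{\theta'}\}| .$$
Only $\rho$ with $|\rho-1|\le\eta$ contribute to $J$, and $J=0$ for $b\ge2\eta$. Let $\exp$ denote the exponential map of $S$.

**Lemma 5.** *Fix $\epsilon\in(0,1)$. There are $\ell>0$ and a bounded, radial, compactly supported $k\ge0$ on $\mathbb R^{d-1}$, both independent of the sequence index, such that $M:=\int k(w)w_1^2\,dw\ge2\kappa(1-\epsilon)$ and, eventually along the sequence,*
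$$\mathcal R\ge\int_0^\ell\int_S\int_{T_\theta S}k(w)\,J(\theta,\exp_\theta(rw),rg)\,dw\,d\theta\,dg.\tag{15}$$

*Proof.* Let $s_*$ be the time at which $\omega=X$, and fix a small $\delta>0$. Let $Y=\omega_{s_*+s}$ be the farthest point from the origin subject to $s\in[\delta,1-\delta]$. Write
$$X=\rho\theta,\qquad Y=(\rho-rg)\exp_\theta(rw).$$
Since $\mathcal R\ge\nu(X\in U,\ Y\notin U)$, it suffices to bound the density of $(\rho,\theta,g,w)$ from below by $k(w)$ when $|\rho-1|\le\eta$ and $0<g<\ell$.

We use the skew-product decomposition of the loop measure $(2\pi r^2)^{-d/2}\nu$. Put $y=|\omega|$ and $T=r^2\int_0^1y_s^{-2}ds$. The radial loop $y$ follows the one-dimensional loop measure, weighted by $1_{\{y>0\}}e^{-(d-1)(d-3)T/8}$. Given $y$, the angular part follows the unnormalized loop measure of $\frac12\Delta_S$ of duration $T$, run with the clock $r^2\int y_s^{-2}ds$.

By Vervaat's theorem [V], under the one-dimensional loop measure the maximum $\rho$ has distribution $(2\pi r^2)^{-1/2}d\rho$, and $\xi_s=(\rho-y_{s_*+s})/r$ is an independent standard Brownian excursion. The variables $s$ and $g$ are the location and value of the minimum of $\xi$ on $[\delta,1-\delta]$.

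Put $q_s(b)=(2\pi s^3)^{-1/2}be^{-b^2/2s}$. We use two classical facts (see [RY], [I]):

- The pair $(\xi_\delta,\xi_{1-\delta})$ has density $2\sqrt{2\pi}\,q_\delta(b)\,p^0_{1-2\delta}(b,b')\,q_\delta(b')$, where $p^0$ is the transition density of Brownian motion killed at $0$. Between these times, $\xi$ is the corresponding bridge.
- For Brownian motion from $b$ of duration $L$, the time of the minimum, the minimum and the endpoint have joint density $2q_{s'}(b-g)\,q_{L-s'}(b'-g)$ at $(s',g,b')$.

Hence $(s,g)$ has density
$$f(s,g)=4\sqrt{2\pi}\,\Psi(s,g)\Psi(1-s,g),\qquad\Psi(s,g)=\int_g^\infty q_\delta(b)\,q_{s-\delta}(b-g)\,db .$$
This is continuous and positive on $[2\delta,1-2\delta]\times[0,1]$. A Gaussian integral gives $\Psi(s,0)=s^{-3/2}/(2\sqrt{2\pi})$, so
$$f(s,0)=(2\pi)^{-1/2}\big(s(1-s)\big)^{-3/2}.$$

Given $b,b',s,g$, the four pieces of $\xi$ are three-dimensional Bessel bridges, the middle two shifted by $g$. Their suprema are tight when the endpoints are bounded. So the restriction $\sup\xi\le r^{-1/2}$ changes $f$ by a factor $1-o(1)$, uniformly on the rectangle above.

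Under this restriction and $|\rho-1|\le\eta$, we have $y=1+o(1)$ uniformly. The two arcs joining $X$ and $Y$ then have angular durations $r^2s(1+o(1))$ and $r^2(1-s)(1+o(1))$. The angular density is the product of the two corresponding heat kernels on $S$.

By their short-time Gaussian asymptotics, the $\nu$-density of $(\rho,\theta,s,g,w)$ is at least
$$(1-o(1))f(s,g)\,\varphi_{s(1-s)}(w),$$
uniformly for $(s,g)$ in the rectangle and bounded $w$. Here $\varphi_v$ is the centred Gaussian density on $\mathbb R^{d-1}$ with covariance $vI$. Now
$$\int_0^1f(s,0)\,s(1-s)\,ds=\sqrt{\pi/2}=2\kappa .$$
We may therefore take
$$k(w)=(1-\delta)1_{\{|w|<1/\delta\}}\int_{2\delta}^{1-2\delta}f(s,0)\varphi_{s(1-s)}(w)\,ds,$$
choosing first $\delta$ and then $\ell$ small. ∎

### 4.3. Passing to a larger scale

Let $m=\lceil2\eta/(\ell r)\rceil$ and $\bar r=mr$. Then $\bar r\to0$ and $\bar r\ell\ge2\eta$. From the definition of $J$,
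$$J(\theta,\theta'',b+b')\le J(\theta,\theta',b)+J(\theta',\theta'',b').$$
Apply this along $m$ equal steps of a geodesic. The geodesic flow preserves $k(w)\,dw\,d\theta$, so (15) remains true with $r$ replaced by $\bar r$ and $\mathcal R$ by $m\mathcal R$.

Put $I(\theta,\theta')=\int_0^\infty J(\theta,\theta',b)\,db$. Substituting $b=\bar rg$ and using (14), we find
$$\mathcal I:=\iint k(w)\,I(\theta,\exp_\theta(\bar rw))\,dw\,d\theta\le\big(\kappa(d-1)+o(1)\big)\bar r^2E.\tag{16}$$

Let $f_\theta=1_{U_\theta}-1_{(-\infty,1)}$, and set
$$u(\theta)=\int f_\theta\,d\rho,\qquad\psi(\theta)=\int(\rho-1)f_\theta\,d\rho\ge0 .$$
Then $\int_S\psi=(1+o(1))E$. Expanding the indicator functions gives
$$I(\theta,\theta')=\int(\rho-1)_+f_\theta-\int(1-\rho)_+f_{\theta'}-\iint_{\rho'<\rho}f_\theta(\rho)f_{\theta'}(\rho').$$
Consequently
$$I(\theta,\theta')+I(\theta',\theta)=\psi(\theta)+\psi(\theta')-u(\theta)u(\theta').$$
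Taking $\theta'=\theta$ shows $u^2\le2\psi$. By reversibility of geodesics,
$$\mathcal I=\|k\|_1\int_S\psi-\frac12\int_Su\,\mathcal Ku,\qquad\mathcal Ku(\theta):=\int k(w)\,u(\exp_\theta(\bar rw))\,dw.\tag{17}$$

By (4), $1_\Omega-1_B$ is orthogonal to $1$ and to the components of $\hat x$. Replacing $\Omega$ by $U$ and dropping the Jacobian $\rho^{d-1}$ changes these integrals by $O(E)$. So the projection $u_0$ of $u$ onto spherical harmonics of degree at most $1$ satisfies
$$\|u_0\|_{L^2(S)}^2=O(E^2)=o(E).$$

On harmonics of degree $l$, $\mathcal K$ has eigenvalue $\mu_l=\int k(w)G_l(\cos(\bar r|w|))\,dw$, where $G_l$ is the zonal polynomial with $G_l(1)=1$. The classical Fourier expansion of $G_l$ is
$$G_l(\cos\phi)=\sum_{|i|\le l}c_i\cos(i\phi),\qquad c_i\ge0,\qquad\sum c_i=1,\qquad\sum c_ii^2=\frac{l(l+d-2)}{d-1}.$$
By Taylor's formula and the Riemann–Lebesgue lemma, there is $c_*>0$ such that
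$$\int k(w)\big(1-\cos(z|w|)\big)\,dw\ge(1-\epsilon)\frac{(d-1)M}2\min\{z^2,c_*\}\qquad(z\in\mathbb R).$$
Hence, once $2d\bar r^2\le c_*$, we have for all $l\ge2$
$$\|k\|_1-\mu_l\ge(1-\epsilon)\frac M2\,l(l+d-2)\min\{\bar r^2,c_*l^{-2}\}\ge(1-\epsilon)dM\bar r^2 .$$
Also $\mu_0,\mu_1\le\|k\|_1$. Inserting these bounds and $u^2\le2\psi$ into (17), we obtain
$$\mathcal I\ge(1-\epsilon)dM\bar r^2\Big(\int_S\psi-\frac12\|u_0\|_{L^2(S)}^2\Big)\ge\big(2\kappa d(1-\epsilon)^2-o(1)\big)\bar r^2E .$$
For $\epsilon=1/4$ this contradicts (16). Inequality (3) is proved.

## 5. Optimality in Theorem 1

Let $\Omega_\epsilon=\operatorname{diag}(e^\epsilon,e^{-\epsilon},1,\dots,1)B$, so that $\mathcal A(\Omega_\epsilon)\ge c\epsilon$ for small $\epsilon>0$. Transplant the Dirichlet form of $\Omega_\epsilon$ to $B$. By rotation invariance, its average over an orthonormal basis of an eigenspace of $B$ with eigenvalue $\lambda$ is $b_\epsilon\lambda$, where
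$$b_\epsilon=1+\tfrac2d(\cosh2\epsilon-1).$$
Jensen's inequality gives $Z_{\Omega_\epsilon}(t)\ge Z_B(b_\epsilon t)=Z_B(t)-O(\epsilon^2)$ for each fixed $t$. This forces $p\ge2$.

For fixed $\epsilon$, the function $\log(Z_B/Z_{\Omega_\epsilon})$ is $O(\sqrt t)$ as $t\to0$ and $O(t)$ as $t\to\infty$. This forces $f(t)\le C(\sqrt t+t)$. ∎

## 6. Proof of Theorem 2

By Theorem 1 it suffices to estimate $v(t)=(4\pi t)^{d/2}Z_B(t)/|B|$. With $r=\sqrt{2t}$, now arbitrary,
$$v(t)=\mathbb E|\mathcal C|/|B|,\qquad\mathcal C=\{x:x+r\beta\subset B\}.$$

*First bound.* The set $\mathcal C$ is convex. Its support function is at most $1-rM_\theta$, where $M_\theta=\max_s\beta_s\cdot\theta$. Let $\overline M$ be the spherical mean of $M_\theta$. Urysohn's inequality gives
$$|\mathcal C|/|B|\le(1-r\overline M)_+^d\le e^{-dr\overline M}.$$
The quantity $d\overline M$ is the average of $\sum_iM_{e_i}$ over orthonormal frames. In each frame the $M_{e_i}$ are independent, so Jensen's inequality gives $v\le(\mathbb Ee^{-rM_{e_1}})^d$.

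The variable $M_{e_1}$ has density $4xe^{-2x^2}$ on $(0,\infty)$ and mean $\kappa$. The negative logarithm of this density has second derivative at least $4$. By the Brascamp–Lieb variance inequality, all its exponential tilts have variance at most $1/4$. Thus
$$\log v(t)\le d\Big(-\kappa r+\frac{r^2}8\Big)=-\frac d2\sqrt{\pi t}+\frac{dt}4.\tag{18}$$

*Second bound.* Heisenberg's inequality gives $\lambda_1(B)\ge d^2/4$, so
$$(\log v)'(t)\le\frac d{2t}-\frac{d^2}4.\tag{19}$$
For $t\le2$, (18) gives $\log v\le-dt/4$. For $t\ge2$, the right side of (19) is at most $-d/4$, so this bound persists.

Since $B$ contains a cube of side $2/\sqrt d$, we have $|B|^{-2/d}\le d/4$. This proves (2).

*Third bound.* Let $\bar\beta=\int_0^1\beta_s\,ds$ and $\Xi=\int_0^1|\beta_s-\bar\beta|^2ds$. Every $x\in\mathcal C$ satisfies $|x+r\bar\beta|^2+r^2\Xi<1$. The Fourier series of the bridge shows that $\Xi=\sum_{j\ge1}\chi_j/(4\pi^2j^2)$, where the $\chi_j$ are independent chi-squared variables with $2d$ degrees of freedom. Therefore
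$$v(t)\le\mathbb E(1-2t\Xi)_+^{d/2}\le\mathbb Ee^{-dt\Xi}=\prod_{j\ge1}\Big(1+\frac{dt}{2\pi^2j^2}\Big)^{-d}\le\exp\Big(-\frac{d^2t}{12}\Big(1-\frac{dt}{60}\Big)\Big).$$
For $t\le3/d$ this gives $\log v\le-d^2t/13$. For $t\ge3/d$, the right side of (19) is at most $-d^2/12$, so this bound also persists. ∎

## References

- [BDV] L. Brasco, G. De Philippis, B. Velichkov, Faber–Krahn inequalities in sharp quantitative form, *Duke Math. J.* 164 (2015).
- [BLNP] D. Bucur, J. Lamboley, M. Nahon, R. Prunier, Sharp quantitative stability of the Dirichlet spectrum near the ball, *Comm. Pure Appl. Math.*
- [BS] A. Burchard, M. Schmuckenschläger, Comparison theorems for exit times, *Geom. Funct. Anal.* 11 (2001).
- [C] M. Christ, A sharpened Riesz–Sobolev inequality, arXiv:1706.02007.
- [F] B. Fuglede, Stability in the isoperimetric problem for convex or nearly spherical domains in $\mathbb R^n$, *Trans. Amer. Math. Soc.* 314 (1989).
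- [FMP] N. Fusco, F. Maggi, A. Pratelli, The sharp quantitative isoperimetric inequality, *Ann. of Math.* 168 (2008).
- [G] P. Greiner, An asymptotic expansion for the heat equation, *Arch. Rational Mech. Anal.* 41 (1971).
- [GW] L. Geisinger, T. Weidl, Universal bounds for traces of the Dirichlet Laplace operator, arXiv:0909.1266.
- [HH] E. M. Harrell, L. Hermi, On Riesz means of eigenvalues, *Comm. Partial Differential Equations* 36 (2011); arXiv:0712.4088.
- [I] J.-P. Imhof, Density factorizations for Brownian motion, meander and the three-dimensional Bessel process, and applications, *J. Appl. Probab.* 21 (1984).
- [K] D. Kalaj, Regularized Dirichlet traces: stability of the ball and boundary corrections, arXiv:2612.05982.
- [L] J. M. Luttinger, Generalized isoperimetric inequalities, *J. Math. Phys.* 14 (1973).
- [RY] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
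- [V] W. Vervaat, A relation between Brownian bridge and Brownian excursion, *Ann. Probab.* 7 (1979).
- [vdB] M. van den Berg, A uniform bound on trace$(e^{t\Delta})$ for convex regions in $\mathbb R^n$ with smooth boundaries, *Comm. Math. Phys.* 92 (1984).
- [VS] J. Van Schaftingen, Universal approximation of symmetrizations by polarizations, *Proc. Amer. Math. Soc.* 134 (2006).
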